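\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\baselineskip=16pt

\title[Matsaev's conjecture and polynomials of contractions]
{Matsaev's conjecture and growth of polynomials of contractions on $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47A20, 47A30, 47A60; Secondary: 42A45, 46E30}
\keywords{Matsaev's conjecture, von Neumann's inequality, Fourier multipliers, loose dilations, transference, Hadamard matrices}

\begin{abstract}
Let $T$ be a contraction on $L^p$ and let $S$ be the shift on $\ell^p$. Matsaev conjectured that $\|q(T)\|\le \|q(S)\|$ for every polynomial $q$, and Drury found a numerical counterexample for $p=4$. We disprove the conjecture for every $p\in(1,\infty)$ other than $2$. For polynomials of degree $N$ with matrix coefficients, we show that the best constant in the inequality is of exact order $\log N$. It follows that some contractions on $\ell^p$ have no dilation to an $L^p$ space, even if the dilation is only required to be bounded.
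\end{abstract}

\maketitle

\section{Introduction}

We compare the norm of a polynomial in a contraction on an $L^p$ space with the norm of the same polynomial in the shift. Our aim is to settle Matsaev's conjecture for all values of $p$, and to find the exact rate at which its version for matrix coefficients fails. One of our estimates uses dyadic blocks, as in a paper of Cuny \cite{Cu} on Kreiss bounded operators.

\medskip

We begin with the inequalities under consideration. Their history is described in \cite{Ar}, \cite{AL} and \cite{Fa}. Throughout, $1<p<\infty$ and $p'=p/(p-1)$. Spaces are complex and duality brackets are bilinear.

Let $S$ be the shift on $\ell^p(\Z)$, given by $(Sf)(t)=f(t-1)$. For a polynomial $q$, let $\|q\|_{\M_p}:=\|q(S)\|$ be its norm as a Fourier multiplier. The unilateral shift would give the same norm. A contraction $T$ on an $L^p$ space satisfies \emph{Matsaev's inequality} if
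\begin{equation}\label{MI}
\|q(T)\|\le \|q\|_{\M_p}\qquad\text{for every polynomial } q.
\end{equation}
For $p=2$ this is von Neumann's inequality. Matsaev's conjecture, recorded in \cite{Ni}, asserts that \eqref{MI} holds for all contractions and all $p$.

\medskip

A \emph{matrix polynomial} is an expression $Q(z)=\sum_{n=0}^N a_nz^n$, where the $a_n$ are $d\times d$ matrices. If $T$ acts on $X$, then $Q(T):=\sum_n a_n\otimes T^n$ acts on $\ell^p_d(X)$, and we put $\|Q\|_{\M_p}:=\|Q(S)\|$. An operator $T$ is \emph{$p$-completely polynomially bounded} (see \cite{Pi}, \cite{AL}) if there is a constant $C$ such that
\begin{equation}\label{CPB}
\|Q(T)\|\le C\|Q\|_{\M_p}\qquad\text{for every matrix polynomial } Q.
\end{equation}

An operator $T$ on $X$ has a \emph{loose dilation} to a Banach space $Y$ if there are bounded operators $J:X\to Y$ and $P:Y\to X$, and an invertible operator $U$ on $Y$, such that
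\begin{equation}\label{LD}
\sup_{n\in\Z}\|U^n\|<\infty\qquad\text{and}\qquad T^n=PU^nJ\quad\forall n\ge0 .
\end{equation}
This notion was studied by Arhancet and Le Merdy \cite{AL}. By transference, a loose dilation to an $L^p$ space implies \eqref{CPB}.

\medskip

Let $T$ be a positive contraction on $L^p$, or a contraction dominated by a positive one. Then $T$ dilates to an invertible isometry of an $L^p$ space, so that \eqref{MI} holds, and \eqref{CPB} holds with $C=1$. This is due to Akcoglu and Sucheston \cite{AS}, Coifman, Rochberg and Weiss \cite{CRW}, and Peller \cite{Pe1}.

Let $T$ be an arbitrary contraction on $L^p$. Drury \cite{Dr} showed by a numerical computation that \eqref{MI} can fail for $p=4$, with $T$ a $2\times2$ matrix. By continuity and duality, his example also covers exponents close to $4$ or to $4/3$. As far as we know, the remaining exponents were open. Fackler's survey \cite{Fa} describes the conjecture as largely open, and notes the lack of an analytic approach even for $p=4$.

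Let $T$ be power bounded on $L^p$. Then Haase's transference principle \cite{Ha}, which extends an estimate of Peller \cite{Pe2} on Hilbert spaces, gives \eqref{MI} with an extra factor $O(\log N)$ for polynomials of degree $N$. Power bounded operators without a loose dilation are known, see \cite{AL}, but we are not aware of an earlier example which is a contraction on $L^p$.

\medskip

In Section \ref{scalar} we show that \eqref{MI} fails for every $p\ne2$, by explicit examples. In Section \ref{matrix} we show that, for every $p\neq2$, the best constant in \eqref{CPB} for contractions and polynomials of degree $N$ is of order $\log N$. Thus contractions obey no better estimate than power bounded operators do. As a corollary, we obtain contractions and contraction semigroups without a loose dilation. We do not decide whether \eqref{MI} holds for scalar polynomials up to a constant depending on $p$.

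\medskip

Let us recall the argument of \cite{Cu}, which goes back to \cite{CCEL} and \cite{BM} in the Hilbert case. There, one writes $T^N=T^nT^{N-n}$. Since the product does not depend on $n$, each of the $\log N$ dyadic blocks of an orbit, counted from its end, controls $T^Nx$ equally well. Once the orbit is placed in a Fourier series, the geometry of the space makes the norms of these blocks summable in some $\ell^s$. Comparing the two facts gives a logarithmic gain.

A similar comparison appears here for polynomials $\sum_n c_nA^{N-n}z^n$. We find a contraction $T$ for which the operators $A^{N-n}\otimes T^n$ all send a certain vector to the same vector, so that all blocks add up. When $T$ is replaced by $S$, the geometry of $\ell^p$ prevents this. With two terms, uniform convexity is enough and the polynomial can be made scalar. With $\log N$ blocks we use a stopping time argument, which takes the place of the Littlewood--Paley decomposition of \cite{Cu}.

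\section{Norms of scalar polynomials of contractions}\label{scalar}

In this section we disprove Matsaev's conjecture. The transpose of $q(S)$ is $q(S^{-1})$, which is conjugate to $q(S)$ by the reflection of $\Z$. Hence
\begin{equation}\label{dual}
\|q\|_{\M_p}=\|q\|_{\M_{p'}} ,
\end{equation}
and a counterexample for $p$ gives one for $p'$ by transposition.

We use two classical facts. The first is Clarkson's inequality \cite{Cl}: for $p\ge2$ and $f,g\in L^p$,
$$
\|f+g\|^p+\|f-g\|^p\le 2^{p-1}\big(\|f\|^p+\|g\|^p\big).
$$
The second is the existence of the Rudin--Shapiro polynomials \cite{Ru}: if $d$ is a power of $2$, there is a polynomial $\rho$ of degree $d-1$, with all its coefficients in $\{-1,1\}$, such that $|\rho|\le\sqrt{2d}$ on the unit circle.

\begin{proposition}\label{nilpotent}
Let $p>2$ and $0<\eta<1$.

(i) There is a real polynomial $\varphi$ with $\|\varphi\|_{\M_p}=1$ and $\|\varphi^2\|_{\M_p}\le\eta$.

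(ii) If $A$ is a contraction on an $L^p$ space and $\|A^2\|\le \eta$, then
$$\|I+A\|^p\le 2^p-(1-\eta)^p .$$
\end{proposition}

\begin{proof}
(i) Let $\rho$ be as above. Applying $\rho(S)$ to a unit coordinate vector of $\ell^{p'}$ and using \eqref{dual}, we get $\|\rho\|_{\M_p}\ge d^{1/p'}$.

The norm of $\rho(S)^2$ on $\ell^2$ is at most $2d$. Its norm on $\ell^\infty$ is the sum of the moduli of the $2d-1$ coefficients of $\rho^2$. By the Cauchy--Schwarz inequality and Parseval's identity, this sum is at most
$$
\sqrt{2d}\,\|\rho^2\|_{L^2}\le \sqrt{2d}\,\|\rho\|_{L^\infty}\|\rho\|_{L^2}\le 2d^{3/2},
$$
where the circle carries its normalized measure. The Riesz--Thorin theorem gives
$$
\|\rho^2\|_{\M_p}\le (2d)^{2/p}(2d^{3/2})^{1-2/p}=2d^{3/2-1/p}.
$$
So $\varphi:=\rho/\|\rho\|_{\M_p}$ satisfies $\|\varphi^2\|_{\M_p}\le 2d^{1/p-1/2}$, which is at most $\eta$ for large $d$.

(ii) Let $\|x\|=1$ and $t:=\|Ax\|\le1$. Then $\|x-Ax\|\ge\|Ax-A^2x\|\ge t-\eta$. By Clarkson's inequality,
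$$
\|x+Ax\|^p\le 2^{p-1}(1+t^p)-\max(t-\eta,0)^p .
$$
The right-hand side is nondecreasing in $t\in[0,1]$, so it is largest at $t=1$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{main-scalar}
Let $1<p<\infty$, $p\ne2$, and put $s=\max(p,p')$. For every $c<(1-2^{-s})^{-1/s}$ there are a real polynomial $q$ and a real matrix $T$, which is a contraction on a finite-dimensional $\ell^p$ space, such that
$$
\|q(T)\|>c\,\|q\|_{\M_p}.
$$
In particular, Matsaev's conjecture is false for every such $p$.
\end{theorem}

\begin{proof}
By \eqref{dual} we may assume that $p>2$. Fix $\eta\in(0,1)$, take $\varphi$ from Proposition \ref{nilpotent}, and let $m$ be its degree. For $N>m$ put
$$
q(z):=\varphi(z)+z^N .
$$
The operator $A:=S^{-N}\varphi(S)$ is a contraction with $\|A^2\|\le\eta$, and $q(S)=S^N(I+A)$. Hence, for every $N$,
\begin{equation}\label{upper-q}
\|q\|_{\M_p}\le\big(2^p-(1-\eta)^p\big)^{1/p}.
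\end{equation}

Next we construct an $N$-th root of $\varphi(S)$ whose first powers imitate those of $S$. On $\ell^p_N(\ell^p(\Z))$ define
$$
R(f_0,\ldots,f_{N-1}):=\big(S^{1-N}\varphi(S)f_{N-1},\ Sf_0,\ \ldots,\ Sf_{N-2}\big).
$$
This operator permutes the components cyclically and applies a contraction to each of them, so it is a contraction. In $N$ steps, every component returns to its place after being multiplied $N-1$ times by $S$ and once by $S^{1-N}\varphi(S)$. Thus
$$
(R^Nf)_j=\varphi(S)f_j\qquad (0\le j<N).
$$
Moreover $(R^nf)_j=S^nf_{j-n}$ for $0\le n\le j$. If $f=(x,\ldots,x)$, it follows that $(\varphi(R)f)_j=\varphi(S)x$ for $j\ge m$. Therefore
$$
(q(R)f)_j=2\varphi(S)x\qquad (m\le j<N).
$$
Taking the supremum over $\|x\|=1$, we obtain
\begin{equation}\label{lower-q}
\|q(R)\|\ge 2(1-m/N)^{1/p}.
\end{equation}
By \eqref{upper-q} and \eqref{lower-q}, we have $\|q(R)\|>c\|q\|_{\M_p}$ if $\eta$ is small and then $N$ is large.

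Finally, let $(P_k)$ be coordinate projections of finite rank which converge strongly to the identity. Then $q(P_kRP_k)P_k\to q(R)$ strongly. So for large $k$, the restriction $T$ of $P_kRP_k$ to the range of $P_k$ has the required properties.
\end{proof}

\begin{remark}
As $p\to2$, the constant $(1-2^{-s})^{-1/s}$ tends to $2/\sqrt3$. So the loss in \eqref{MI} does not become small near $p=2$, although there is no loss at $p=2$.
\end{remark}

The analogue of \eqref{MI} for semigroups fails as well. To see this we use the usual suspension of a contraction $T$ on $X$. It acts on $L^p([0,1);X)$ by
\begin{equation}\label{susp}
(T_tf)(u):=T^{\lfloor u+t\rfloor}f\big(u+t-\lfloor u+t\rfloor\big)\qquad(t\ge0).
\end{equation}
This is a $C_0$-semigroup of contractions, and $T_1=I\otimes T$. If $X$ is $\ell^p$ or $\ell^p_d$, the underlying space is isometric to $L^p(0,1)$.

\begin{corollary}
Let $1<p<\infty$, $p\ne2$. There are a $C_0$-semigroup of contractions $(T_t)_{t\ge0}$ on $L^p(0,1)$ and a function $b\in L^1(\R_+)$ such that the norm of $\int_0^\infty b(t)T_t\,dt$ is larger than the norm of convolution by $b$ on $L^p(\R)$.
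\end{corollary}

\begin{proof}
Take $T$ and $q=\sum q_nz^n$ from Theorem \ref{main-scalar} with $c=1$, and let $(T_t)$ be given by \eqref{susp}. Put $b_h:=h^{-1}\sum_n q_n{\bf 1}_{[n,n+h]}$. This is the convolution of $\sum q_n\delta_n$ with a probability density, so convolution by $b_h$ has norm at most $\|q\|_{\M_p}$. As $h\to0$, the operators $\int b_h(t)T_t\,dt$ converge strongly to $I\otimes q(T)$. Hence $b=b_h$ works for small $h$.
\end{proof}

\section{Norms of matrix polynomials of contractions}\label{matrix}

In this section we show that, with matrix coefficients, the loss in Matsaev's inequality is unbounded, and we determine its order.

\medskip

{\bf Definition.} For $N\ge1$, let $C_p(N)$ be the smallest constant such that $\|Q(T)\|\le C_p(N)\|Q\|_{\M_p}$ for every contraction $T$ on an $L^p$ space and every matrix polynomial $Q$ of degree at most $N$, with coefficients of any size.

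\medskip

By the dilation theorem of Sz.-Nagy, $C_2(N)=1$. Transposing both $T$ and the coefficients, as in \eqref{dual}, shows that $C_p(N)=C_{p'}(N)$.

We now describe our contractions, for $p>2$. Let $B$ be a power of $2$, and let $H$ be the $B\times B$ Walsh matrix. It is symmetric, its entries are $\pm1$, and $H^2=BI$. Put
$$
F:=B^{-1/p'}H,\qquad \lambda:=B^{1/p-1/2}=B^{1/2-1/p'} .
$$
Then $F/\lambda$ is an orthogonal matrix, and $F$ has norm $B^{1/p}$ on $\ell^\infty_B$. By the Riesz--Thorin theorem, $F$ is a contraction on $\ell^p_B$. By symmetry it is also a contraction on $\ell^{p'}_B$.

Fix $N\ge1$ and let $E:=\{1,\ldots,B\}^N$. We identify the space of functions on $E$ with an $N$-fold tensor product, and define
\begin{equation}\label{def-T}
T(u_1\otimes\cdots\otimes u_N):=u_2\otimes\cdots\otimes u_N\otimes Fu_1 .
\end{equation}
The matrix $T/\lambda$ is known in quantum chaos as the Walsh quantization of the baker's map, see \cite{NZ}. Let $A$ be the transpose of $T$. Both $T$ and $A$ are contractions on $\ell^p(E)$ and on $\ell^{p'}(E)$, and
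\begin{equation}\label{algebra}
AT=TA=\lambda^2I,\qquad T^N=F^{\otimes N}.
\end{equation}
Let $0\le n\le N$ and $j=N-n$. Letting $u$ range over words of length $n$, and $v,w$ over words of length $j$, we have
\begin{equation}\label{powers}
\begin{aligned}
(A^jx)(w,u)&=\sum_v F^{\otimes j}(w,v)\,x(u,v),\\
(T^jy)(u,v)&=\sum_w F^{\otimes j}(v,w)\,y(w,u).
\end{aligned}
\end{equation}

The next proposition locates the parts of $x$ and $y$ which contribute to $\langle A^{N-n}x,y\rangle$. The proof uses stopping times of Calder\'on--Zygmund type.

\begin{proposition}\label{stopping}
Let $p>2$, $N\ge1$ and $\delta>0$. If $B$ is large enough, then one can associate to every $x\in\ell^p(E)$ a decomposition $x=\sum_{\beta=0}^Nx_\beta$, and to every $y\in\ell^{p'}(E)$ a decomposition $y=\sum_{\alpha=0}^Ny_\alpha$, each into functions with disjoint supports, such that for $0\le n\le N$,
\begin{equation}\label{negligible}
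|\langle A^{N-n}x_\beta,y_\alpha\rangle|\le\delta\|x\|_p\|y\|_{p'}
\quad\text{if } n<\beta,\text{ or } n<\alpha,\text{ or } n>\alpha+\beta .
\end{equation}
\end{proposition}

\begin{proof}
Choose $\varepsilon\in(0,1)$ with $\varepsilon^{1/2-1/p}\le\delta$. Let $B$ be so large that $\varepsilon^{-2/p}B^{-1/p}\le\delta$.

For $g\in E$, let $C_n(g)$ be the set of words having the same first $n$ letters as $g$, and let $D_n(g)$ be the set of words having the same last $n$ letters. Each of these sets has $B^{N-n}$ elements. Define
\begin{align*}
\sigma(g)&:=\min\Big\{n\ge0:\ \varepsilon B^{N-n}|x(g)|^p\le\sum_{h\in C_n(g)}|x(h)|^p\Big\},\\
\tau(g)&:=\min\Big\{n\ge0:\ |y(g)|^{p'}\ge\varepsilon\sum_{h\in D_n(g)}|y(h)|^{p'}\Big\}.
\end{align*}
Both conditions hold for $n=N$. Put $x_\beta:=x{\bf 1}_{\{\sigma=\beta\}}$ and $y_\alpha:=y{\bf 1}_{\{\tau=\alpha\}}$. We write $j=N-n$ and treat the three cases in turn.

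\smallskip

Assume that $n<\beta$. Let $C$ be one of the sets $C_n(g)$, and let $f$ be the restriction of $x_\beta$ to $C$. At every point of the support of $f$ we have $\varepsilon B^j|x|^p>\sum_C|x|^p$. So this support has at most $\varepsilon B^j$ points, and H\"older's inequality gives
$$
\|F^{\otimes j}f\|_p\le\|F^{\otimes j}f\|_2=\lambda^j\|f\|_2
\le\lambda^j(\varepsilon B^j)^{1/2-1/p}\|f\|_p=\varepsilon^{1/2-1/p}\|f\|_p .
$$
Summing the $p$-th powers over $C$ and using \eqref{powers}, we get $\|A^jx_\beta\|_p\le\delta\|x\|_p$. This yields \eqref{negligible}.

\smallskip

Assume that $n<\alpha$. Let $D$ be one of the sets $D_n(g)$, let $f$ be the restriction of $y_\alpha$ to $D$, and put $m:=\sum_D|y|^{p'}$. Then $|f|^{p'}\le\varepsilon m$ everywhere, so $\|f\|_2^2\le(\varepsilon m)^{2/p'-1}m$. Hence
$$
\|F^{\otimes j}f\|_{p'}\le B^{j(1/p'-1/2)}\|F^{\otimes j}f\|_2=\|f\|_2\le\varepsilon^{1/2-1/p}m^{1/p'} .
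$$
Summing the $p'$-th powers over $D$ and using \eqref{powers}, we get $\|T^jy_\alpha\|_{p'}\le\delta\|y\|_{p'}$. Since $T$ is the transpose of $A$, this yields \eqref{negligible}.

\smallskip

Assume that $n>\alpha+\beta$. By the definition of $\sigma$,
$$
\|x_\beta\|_\infty\le\varepsilon^{-1/p}B^{(\beta-N)/p}\|x\|_p .
$$
By the definition of $\tau$, each of the $B^\alpha$ sets $D_\alpha(g)$ contains at most $1/\varepsilon$ points of the support of $y_\alpha$. So
$$
\|y_\alpha\|_1\le\varepsilon^{-1/p}B^{\alpha/p}\|y\|_{p'} .
$$
The norm of $A^j$ on $\ell^\infty(E)$ is $B^{j/p}$. Multiplying these three bounds, we obtain
$$
|\langle A^jx_\beta,y_\alpha\rangle|\le\varepsilon^{-2/p}B^{(\alpha+\beta-n)/p}\|x\|_p\|y\|_{p'}\le\delta\|x\|_p\|y\|_{p'} . \qedhere
$$
\end{proof}

We shall use the matrix polynomial
\begin{equation}\label{def-Q}
Q(z):=\sum_{n=1}^N\frac1n\,A^{N-n}z^n .
\end{equation}
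The weights $1/n$ give about the same mass to each dyadic block of indices. For the shift, the preceding proposition reduces the estimate of $Q$ to an inequality of Hilbert type.

\begin{proposition}\label{shift}
Let $p>2$ and $N\ge1$. If $B$ is large enough, then $\|Q\|_{\M_p}\le14p$.
\end{proposition}

\begin{proof}
Let $B$ be given by Proposition \ref{stopping} with $\delta=(N+1)^{-3}$. Let $x\in\ell^p(E\times\Z)$ and $y\in\ell^{p'}(E\times\Z)$ have norm $1$. Put
$$
\Lambda_n(x,y):=\langle(A^{N-n}\otimes S^n)x,y\rangle=\sum_{t\in\Z}\langle A^{N-n}x(\cdot,t-n),y(\cdot,t)\rangle .
$$
Each $\Lambda_n$ is a bilinear form of norm at most $1$, and we have to bound $\sum_{n=1}^N\frac1n\Lambda_n(x,y)$.

Decompose $x(\cdot,t)$ and $y(\cdot,t)$ by Proposition \ref{stopping}, separately for each $t$. This gives $x=\sum x_\beta$ and $y=\sum y_\alpha$, with disjoint supports in each sum. By \eqref{negligible} and H\"older's inequality in $t$,
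\begin{equation}\label{negligible2}
|\Lambda_n(x_\beta,y_\alpha)|\le\delta\quad\text{if } n<\beta,\text{ or } n<\alpha,\text{ or } n>\alpha+\beta .
\end{equation}

For a set $J$ of integers, write $x_J:=\sum_{\beta\in J}x_\beta$ and $y_J:=\sum_{\alpha\in J}y_\alpha$, indices larger than $N$ being ignored. Let $J_0:=\{0\}$ and $J_a:=[2^{a-1},2^a)$ for $a\ge1$. Then
$$
\Lambda_n(x,y)=\sum_{a,b\ge0}\Lambda_n(x_{J_b},y_{J_a}).
$$
If $a\ge b$, we replace $y_{J_a}$ in the corresponding term by $y_{J_a\cap(n-2^b,n]}$. Since $\beta<2^b$ for $\beta\in J_b$, every pair $(\alpha,\beta)$ that is dropped satisfies $n<\alpha$ or $n>\alpha+\beta$. If $a<b$, we replace $x_{J_b}$ by $x_{J_b\cap(n-2^a,n]}$, and every dropped pair satisfies $n<\beta$ or $n>\alpha+\beta$. Fewer than $(N+1)^3$ triples $(n,\alpha,\beta)$ are dropped in all. So by \eqref{negligible2}, these replacements change $\sum_n\frac1n\Lambda_n(x,y)$ by at most $1$.

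Fix $a\ge b$. For $n\ge1$, the set $J_a\cap(n-2^b,n]$ is empty unless $2^{a-1}\le n<2^{a+1}$. Each $\alpha$ belongs to it for at most $2^b$ values of $n$. By H\"older's inequality and the disjointness of the $y_\alpha$,
\begin{align*}
\sum_{n=1}^N\frac1n\big|\Lambda_n(x_{J_b},y_{J_a\cap(n-2^b,n]})\big|
&\le 2^{1-a}\,2^{(a+1)/p}\,\|x_{J_b}\|_p\Big(\sum_n\|y_{J_a\cap(n-2^b,n]}\|_{p'}^{p'}\Big)^{1/p'}\\
&\le 4\cdot2^{-(a-b)/p'}\|x_{J_b}\|_p\|y_{J_a}\|_{p'} .
\end{align*}
For $a<b$, the same computation with the roles of $x$ and $y$ exchanged gives
$$
\sum_{n=1}^N\frac1n\big|\Lambda_n(x_{J_b\cap(n-2^a,n]},y_{J_a})\big|\le4\cdot2^{-(b-a)/p}\|x_{J_b}\|_p\|y_{J_a}\|_{p'} .
$$

It remains to sum over the dyadic blocks. By disjointness, $\sum_b\|x_{J_b}\|_p^p=1$ and $\sum_a\|y_{J_a}\|_{p'}^{p'}=1$. So the sum of $\|x_{J_b}\|_p\|y_{J_a}\|_{p'}$ over the pairs with a given difference $a-b$ is at most $1$. We conclude that
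$$
|\langle Q(S)x,y\rangle|\le1+4\sum_{i\ge0}2^{-i/p'}+4\sum_{i\ge1}2^{-i/p}\le15+6p\le14p . \qedhere
$$
\end{proof}

This leads to the second main result. The upper bound is the matrix form of Haase's estimate \cite{Ha}, and we include its short proof.

\begin{theorem}\label{main-matrix}
Let $1<p<\infty$, $p\ne2$, and put $s=\max(p,p')$. For every $N\ge1$,
$$
\frac{\log(N+1)}{14s}\le C_p(N)\le1+\log(N+1).
$$
The lower bound is achieved by a contraction on a finite-dimensional $\ell^p$ space.
\end{theorem}

\begin{proof}
For the lower bound we may assume that $p>2$. Let $T$ and $Q$ be given by \eqref{def-T} and \eqref{def-Q}, with $B$ as in Proposition \ref{shift}, and put $d:=B^N$.

We view an element $x$ of $\ell^p_d(\ell^p(E))$ as a $d\times d$ matrix whose rows lie in $\ell^p(E)$. Its norm is the $\ell^p$ norm of its entries. Since $A$ is the transpose of $T$, we have $(a\otimes T^n)x=a\,x\,A^n$ for every $d\times d$ matrix $a$.

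Take $x:=T^N=F^{\otimes N}$. All its entries have modulus $d^{-1/p'}$, so
$$
\|x\|=d^{2/p-1/p'}=d^{3/p-1}.
$$
By \eqref{algebra}, for every $0\le n\le N$,
$$
(A^{N-n}\otimes T^n)x=A^{N-n}T^NA^n=\lambda^{2N}I=d^{2/p-1}I .
$$
This vector does not depend on $n$, and its norm is $d^{2/p-1}d^{1/p}=\|x\|$. Hence
$$
\|Q(T)\|\ge\sum_{n=1}^N\frac1n\ge\log(N+1),
$$
and the lower bound follows from Proposition \ref{shift}.

\medskip

For the upper bound, let $T$ be any contraction on $L^p(\mu)$ and let $Q=\sum_{n=0}^Na_nz^n$ be any matrix polynomial, with coefficients of size $d$. Let $(\xi_i)$ and $(\zeta_i)$ be the Taylor coefficients of $(1-z)^{-1/p'}$ and $(1-z)^{-1/p}$. Then $\sum_{i+l=n}\xi_i\zeta_l=1$ for all $n\ge0$, and
$$
0\le\xi_i=\prod_{m=1}^i\Big(1-\frac1{pm}\Big)\le(i+1)^{-1/p},\qquad 0\le\zeta_i\le(i+1)^{-1/p'} .
$$
Let $x\in\ell^p_d(L^p(\mu))$ and $y\in\ell^{p'}_d(L^{p'}(\mu))$, and let $T$ and $T^*$ act on each coordinate. Put $f(-i):=\xi_iT^ix$ and $g(i):=\zeta_iT^{*i}y$ for $0\le i\le N$, and let $f$ and $g$ vanish elsewhere on $\Z$. Then
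$$
\langle Q(S)f,g\rangle=\sum_{i+l\le N}\xi_i\zeta_l\,\langle a_{i+l}T^ix,T^{*l}y\rangle=\langle Q(T)x,y\rangle .
$$
By Fubini's theorem, $Q(S)$ has norm at most $\|Q\|_{\M_p}$ on $\ell^p(\Z;\ell^p_d(L^p(\mu)))$. Therefore
$$
|\langle Q(T)x,y\rangle|\le\|Q\|_{\M_p}\|f\|\,\|g\|\le\|Q\|_{\M_p}\,\|x\|\,\|y\|\sum_{i=0}^N\frac1{i+1},
$$
which completes the proof.
\end{proof}

\begin{remark}
The proof of the upper bound applies to any operator with $\sup_n\|T^n\|\le K$, at the cost of a factor $K^2$. So for $p\ne2$ the worst rate is the same for contractions and for power bounded operators.
\end{remark}

\begin{corollary}\label{no-dilation}
Let $1<p<\infty$, $p\ne2$. There is a contraction $T$ on $\ell^p$ which is not $p$-completely polynomially bounded. It has no loose dilation to an $L^p$ space, nor to a quotient of a closed subspace of an $L^p$ space.
\end{corollary}

\begin{proof}
Let $T$ be the $\ell^p$ direct sum, over $N\ge1$, of the finite-dimensional contractions provided by Theorem \ref{main-matrix}. For every $N$ there is a nonzero matrix polynomial $Q_N$ with
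$$
\|Q_N(T)\|\ge\frac{\log(N+1)}{14s}\|Q_N\|_{\M_p},
$$
so \eqref{CPB} fails.

Suppose that \eqref{LD} holds, where $Y$ is a quotient of a closed subspace of an $L^p$ space, and put $K:=\sup_{n\in\Z}\|U^n\|$. We derive \eqref{CPB} by the transference argument of Coifman and Weiss \cite{CW}. Let $Q$ have degree $N$ and coefficients of size $d$. The operator $Q(S)$ has norm at most $\|Q\|_{\M_p}$ on $\ell^p(\Z;\ell^p_d(Y))$, because this holds when $Y$ is an $L^p$ space and passes to subspaces and quotients.

Given $x\in\ell^p_d(Y)$ and $M\ge1$, put $f(t):=U^{-t}x$ for $-N\le t\le M$, and $f(t):=0$ otherwise. Then $Q(U)x=U^t\big((Q(S)f)(t)\big)$ for $0\le t\le M$. Hence
$$
(M+1)\|Q(U)x\|^p\le K^{2p}\|Q\|_{\M_p}^p(M+N+1)\|x\|^p .
$$
Letting $M\to\infty$, we get $\|Q(T)\|\le K^2\|P\|\,\|J\|\,\|Q\|_{\M_p}$, a contradiction.
\end{proof}

The description of the semigroups on $L^p$ which have a loose dilation is one of the problems listed in \cite{Fa}. Our last corollary shows that contractivity is not a sufficient condition.

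\begin{corollary}
Let $1<p<\infty$, $p\ne2$. There is a $C_0$-semigroup of contractions on $L^p(0,1)$ which cannot be written as $T_t=PU_tJ$ for $t\ge0$, with $P$ and $J$ bounded and $(U_t)_{t\in\R}$ a bounded group on an $L^p$ space.
\end{corollary}

\begin{proof}
Apply \eqref{susp} to the contraction $T$ of Corollary \ref{no-dilation}. Such a representation would give a loose dilation of $T_1=I\otimes T$. Restricting to constant functions and integrating over $[0,1)$, we would get a loose dilation of $T$.
\end{proof}

\medskip

In Section \ref{scalar} the coefficient $A$ was a Fourier multiplier, and for this reason it could be absorbed into a scalar polynomial. The matrix $A$ of the present section involves a cyclic permutation of the coordinates, and we do not know how to replace it by a multiplier. This leaves the following problem open.

\medskip

\noindent{\bf Question.} Let $p\ne2$. Is there a constant $K_p$ such that $\|q(T)\|\le K_p\|q\|_{\M_p}$ for every contraction $T$ on $L^p$ and every scalar polynomial $q$?

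\medskip

By Theorem \ref{main-scalar}, such a constant would be at least $(1-2^{-s})^{-1/s}$. By Corollary \ref{no-dilation}, it could not be obtained from a loose dilation to an $L^p$ space.

\begin{thebibliography}{CCEL}

\bibitem[AS]{AS} M. A. Akcoglu and L. Sucheston, \emph{Dilations of positive contractions on $L_p$ spaces}, Canad. Math. Bull. 20 (1977), 285--292.

\bibitem[Ar]{Ar} C. Arhancet, \emph{On Matsaev's conjecture for contractions on noncommutative $L^p$-spaces}, J. Operator Theory 69 (2013), 387--421.

\bibitem[AL]{AL} C. Arhancet and C. Le Merdy, \emph{Dilation of Ritt operators on $L^p$-spaces}, Israel J. Math. 201 (2014), 373--414.

\bibitem[BM]{BM} A. Bonilla and V. M\"uller, \emph{Kreiss bounded and uniformly Kreiss bounded operators}, Rev. Mat. Complut. 34 (2021), 469--487.

\bibitem[Cl]{Cl} J. A. Clarkson, \emph{Uniformly convex spaces}, Trans. Amer. Math. Soc. 40 (1936), 396--414.

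\bibitem[CCEL]{CCEL} G. Cohen, C. Cuny, T. Eisner and M. Lin, \emph{Resolvent conditions and growth of powers of operators}, J. Math. Anal. Appl. 487 (2020), 124035.

\bibitem[CRW]{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \emph{Applications of transference: the $L^p$ version of von Neumann's inequality and the Littlewood--Paley--Stein theory}, in: Linear spaces and approximation, Birkh\"auser, 1978, 53--67.

\bibitem[CW]{CW} R. R. Coifman and G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1976.

\bibitem[Cu]{Cu} C. Cuny, \emph{Resolvent conditions and growth of powers of operators on $L^p$ spaces}, arXiv preprint, February 2020.

\bibitem[Dr]{Dr} S. W. Drury, \emph{A counterexample to a conjecture of Matsaev}, Linear Algebra Appl. 435 (2011), 323--329.

\bibitem[Fa]{Fa} S. Fackler, \emph{Regularity properties of sectorial operators: counterexamples and open problems}, Oper. Theory Adv. Appl. 250 (2015), 171--197; arXiv:1407.1142.

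\bibitem[Ha]{Ha} M. Haase, \emph{Transference principles for semigroups and a theorem of Peller}, J. Funct. Anal. 261 (2011), 2959--2998.

\bibitem[Ni]{Ni} N. K. Nikolski, \emph{Five problems on invariant subspaces}, J. Soviet Math. 2 (1974), 441--450.

\bibitem[NZ]{NZ} S. Nonnenmacher and M. Zworski, \emph{Distribution of resonances for open quantum maps}, Comm. Math. Phys. 269 (2007), 311--365.

\bibitem[Pe1]{Pe1} V. V. Peller, \emph{An analogue of an inequality of J. von Neumann, isometric dilation of contractions, and approximation by isometries in spaces of measurable functions}, Trudy Mat. Inst. Steklov. 155 (1981), 103--150.

\bibitem[Pe2]{Pe2} V. V. Peller, \emph{Estimates of functions of power bounded operators on Hilbert spaces}, J. Operator Theory 7 (1982), 341--372.

\bibitem[Pi]{Pi} G. Pisier, \emph{Completely bounded maps between sets of Banach space operators}, Indiana Univ. Math. J. 39 (1990), 249--277.

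\bibitem[Ru]{Ru} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. 10 (1959), 855--859.

\end{thebibliography}

\end{document}
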